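# Bohr–Sommerfeld quantization for multi-humped Zakharov–Shabat potentials, by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hatzizisis and Kamvissis on the semiclassical eigenvalues of the non-self-adjoint Dirac operator with a positive multi-humped potential. We count the negative directions of a quadratic form instead of constructing and connecting WKB solutions. The error improves from $O(h^{5/3})$ to $O(h^2)$, under weaker assumptions. We also prove their standing hypothesis that all eigenvalues are imaginary for small $h$. The levels of local minima of the potential must be excluded: we show that the theorem is false if read uniformly across such a level.

## 1. Introduction

Let $A>0$ and $h>0$, and consider on $L^2(\mathbb R;\mathbb C^2)$ the operator

$$D_h=\begin{pmatrix} ih\partial_x&-iA\\ -iA&-ih\partial_x\end{pmatrix}.$$

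A *barrier* at level $\mu>0$ is a component $B$ of $\{A>\mu\}$. Its *action* is $\int_B\sqrt{A^2-\mu^2}\,dx$.

### Previous results

Hatzizisis and Kamvissis [HK, Assumption 4.1 and §4.1] assume that:

- $A$ is positive and $C^4$;
- its critical points are finitely many nondegenerate extrema, near which $A$ is $C^5$;
- $A^{(j)}=O(|x|^{-1-j-\tau})$ for $j\le2$ and some $\tau>0$.

They also assume that all eigenvalues lie in $i[-\max A,\max A]$ for small $h$ (Hypothesis 4.3), and conjecture that this always holds. Their main theorem concerns levels bounded away from $0$ and has two halves.

- **[HK, Theorem 5.1]** If $i\mu$ is an eigenvalue, some barrier at level $\mu$ has action $\pi(n+\frac12)h+O(h^{5/3})$, with $n\ge0$ an integer.
- **[HK, Theorem 5.3]** If a barrier at level $\mu$ has action $\pi(n+\frac12)h$, there is an eigenvalue $i\mu+O(h^{5/3})$.

Their argument follows Olver [O] and Yafaev [Y]. It approximates solutions by parabolic cylinder functions on the barriers and by modified ones between barriers. It then bounds the errors by Volterra equations and derives connection formulas. We know of no other proof, and the 2026 survey [FHK] refers to [HK] for this case.

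The error $O(h^2)$ was known for analytic $A$ by the exact WKB method, for bell-shaped potentials [FK] and for one or two barriers at noncritical levels [HW]. Dong, Miller and Young [DMY] obtain it down to the bottom of a single $C^5$ well, for the Schrödinger and self-adjoint Zakharov–Shabat equations. They also use parabolic cylinder functions.

The eigenvalues were known to be imaginary for a single lobe [KS]. For analytic $A>0$ and small $h$, this was also known near noncritical levels with one barrier, or with two barriers if $A$ is even [HW].

### Results

Throughout we assume only that

$$A\in C^4(\mathbb R),\qquad A>0,\qquad A(\pm\infty)=0,\qquad A',A''\text{ are bounded}.$$

Call $x$ a *bad point*, and $A(x)$ a *bad value*, if $A'(x)=0$ and $A''(x)\ge0$. In the setting of [HK] the bad points are exactly the local minima.

Fix $K=[\mu_-,\mu_+]\subset(0,\infty)$. A *hump* is a bounded open interval $I$ such that $A<\mu_-$ at its endpoints and $A>\mu_+$ at every bad point of $\bar I$. A hump may contain several maxima, but it contains at most one barrier at each level in $K$ (see §4). Put

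$$\Phi_I(\mu)=\int_I (A^2-\mu^2)_+^{1/2}\,dx .$$

Let $I_1,\dots,I_L$ be disjoint humps, and write $\Phi_\ell=\Phi_{I_\ell}$. We compare two lists:

- $w_1\ge w_2\ge\cdots$ are the positive roots of the equations $\Phi_\ell(w)=\pi(n+\frac12)h$, with one entry for each pair $(\ell,n)$ that has a root;
- $\mu_1>\mu_2>\cdots$ are the numbers $\mu>\mu_-/2$ for which $i\mu$ is an eigenvalue.

**Theorem 1.** *There are $C,h_0>0$ such that the following hold for $h<h_0$.*

*(a) For every $w_k\in K$ there is an eigenvalue $i\mu$ with $|\mu-w_k|\le Ch^2$.*

*(b) Suppose the humps cover $\{A\ge\mu_-\}$. If one of $\mu_k,w_k$ lies in $K$, then the other exists and $|\mu_k-w_k|\le Ch^2$. In particular, for every eigenvalue $i\mu$ with $\mu\in K$ there are $\ell$ and an integer $n\ge0$ such that*

$$\left|\Phi_\ell(\mu)-\pi(n+\tfrac12)h\right|\le Ch^2 .$$

Covering humps exist whenever $K$ contains no bad value. Indeed, the bad values form a closed subset of $(0,\infty)$, so some $[\mu_*,\mu_+]$ with $0<\mu_*<\mu_-$ contains none. Take the finitely many components of $\{A>\mu_*\}$ that meet the compact set $\{A\ge\mu_-\}$. For $\mu\in K$, the nonzero $\Phi_\ell(\mu)$ are then exactly the actions of the barriers.

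**Theorem 2.** *If $A$ has finitely many local extrema, then for all small $h$ every eigenvalue of $D_h$ lies in $i[-\max A,\max A]$.*

Thus both halves of the theorem of [HK] hold unconditionally, with error $O(h^2)$, on every $K$ free of local minimum values. This includes the levels of all maxima, where turning points coalesce. Part (a) imposes no condition on critical points outside the chosen humps.

The wording of [HK] also allows $K$ to contain a local minimum value. Section 7 shows that both halves are then false, so our restriction cannot be dropped. We do not treat the further statements of [HK] on eigenvalues tending to $0$, norming constants, or the reflection coefficient.

### What is simpler

The proof of Theorem 1 occupies §§2–5. From spectral theory it uses only the min–max principle and the eigenvalues $(2n+1)h$ of $-h^2\partial^2+x^2$. It needs no asymptotics of special functions, no integral equations, no connection formulas, and no analysis of solutions between barriers or at infinity.

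The scalar reduction in Lemma 4 is that of [M, HK]. The change of variable in Lemma 5 is classical [MG, O]. Its uniform regularity as turning points coalesce is a main technical step in [O, Lemma I] and [DMY, §3]. Here that regularity follows from one product identity, equation (4).

## 2. Counting

Constants $c,C>0$ are independent of $h$ and $\mu$, and $h$ is small. We write $X\asymp Y$ for $cY\le X\le CY$.

For an open set $\Omega\subset\mathbb R$ and a continuous real function $q$, let $N_\Omega(q)$ be the *index* of the form

$$\mathcal E_q[y]=\int (h^2y'^2-qy^2)\,dx,\qquad y\in C^1_c(\Omega;\mathbb R).$$

That is, $N_\Omega(q)$ is the supremum of the dimensions of subspaces on which $\mathcal E_q$ is negative definite. It is nondecreasing in $\Omega$ and in $q$. By min–max, the harmonic oscillator gives

$$N_{\mathbb R}(E-x^2)=\nu(\pi E/2),\qquad\text{where}\quad \nu(s)=\#\{n\ge0:\pi(n+\tfrac12)h<s\}.\tag{1}$$

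For positive $\rho\in C^2$ and $y\in C_c^1$ we have Jacobi's identity

$$\int\Big(y'^2+\frac{\rho''}{\rho}y^2\Big)dx=\int\rho^2\big((y/\rho)'\big)^2dx,\tag{2}$$

because the integrands differ by $(\rho'y^2/\rho)'$.

The next lemma is the standard IMS localization (see [S]).

**Lemma 3.** *Let $I_1,\dots,I_L$ be disjoint bounded open intervals. Let $I'_\ell\subset I_\ell$ be open intervals at distance at least $\delta$ from $\partial I_\ell$. Put $\Omega=\mathbb R\setminus\bigcup\overline{I'_\ell}$ and $\tilde q=q+4h^2/\delta^2$. Then*

$$\sum_\ell N_{I'_\ell}(q)+N_\Omega(q)\le N_{\mathbb R}(q)\le\sum_\ell N_{I_\ell}(\tilde q)+N_\Omega(\tilde q).$$

*Proof.* The index of a direct sum of forms is the sum of the indices. This gives the first inequality.

Choose $\phi\in C_c^\infty(\bigcup I_\ell)$, equal to $\pi/2$ near $\bigcup\overline{I'_\ell}$, with $|\phi'|\le2/\delta$. For $y_1=y\sin\phi$ and $y_2=y\cos\phi$ we have $y_1'^2+y_2'^2=y'^2+\phi'^2y^2$. Hence

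$$\mathcal E_{\tilde q}[y_1]+\mathcal E_{\tilde q}[y_2]\le\mathcal E_q[y].$$

The linear map $y\mapsto(y_1,y_2)$ is injective, which gives the second inequality. ∎

Put $q_\mu=A^2-\mu^2$, and let $M(\mu)$ be the number of eigenvalues $i\mu'$ of $D_h$ with $\mu'>\mu$.

For nonincreasing functions $P,Q$ of $\mu$, which may depend on $h$, write $P\approx Q$ if

$$P(\mu+Ch^2)\le Q(\mu)\le P(\mu-Ch^2)$$

for all small $h$ and all $\mu$ in some fixed neighbourhood of $K$. This is an equivalence relation, and it respects sums. Since $\mu_->0$, any potential between $q_\mu-Ch^2$ and $q_\mu+Ch^2$ lies between $q_{\mu+C'h^2}$ and $q_{\mu-C'h^2}$.

**Lemma 4.** *$M(\mu)$ is finite for $\mu\ge\mu_-/2$, and $M(\mu)\approx N_{\mathbb R}(q_\mu)$.*

*Proof.* With $v=u_1-u_2$ and $z=u_1+u_2$, the equation $D_hu=i\mu u$ reads

$$hv'=(A+\mu)z,\qquad hz'=(\mu-A)v.$$

Put $\rho=(A+\mu)^{-1/2}$ and $y=\rho v$. Eliminating $z=h(\rho y'-\rho'y)$ gives $H_\mu y=0$, where

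$$H_\mu=-h^2\partial_x^2-q_\mu+h^2g_\mu,\qquad g_\mu=\frac{\rho''}{\rho}=\frac{3A'^2}{4(A+\mu)^2}-\frac{A''}{2(A+\mu)}.$$

An $L^2$ solution $y$ has $y''\in L^2$, and hence $y'\in L^2$. So $i\mu$ is an eigenvalue of $D_h$ exactly when $0$ is an eigenvalue of the self-adjoint operator $H_\mu$. That eigenvalue is simple, because the Wronskian of two $L^2$ solutions is constant and integrable.

For $\mu\ge\mu_-/2$, both $g_\mu$ and $\partial_\mu g_\mu$ are uniformly bounded. So for small $h$ the essential spectrum of $H_\mu$ lies in $[c,\infty)$, and

$$\partial_\mu(-q_\mu+h^2g_\mu)\ge c.$$

Each min–max value $E_k(\mu)$ of $H_\mu$ is therefore continuous and increases at rate at least $c$. It has exactly one zero above $\mu$ if $E_k(\mu)<0$, and none otherwise. By simplicity, different $k$ give different zeros. Hence

$$M(\mu)=\#\{k:E_k(\mu)<0\}=N_{\mathbb R}(q_\mu-h^2g_\mu)<\infty.$$

Since $|g_\mu|\le C$, the lemma follows. ∎

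## 3. Turning a barrier into a parabola

**Lemma 5.** *Let $a<b$ be interior points of a compact interval on which $q\in C^4$. Suppose that*

$$q=(x-a)(b-x)\,r,\qquad r\in C^2,\qquad r\ge1/\kappa,\qquad |r|,|r'|,|r''|\le\kappa .$$

*Define $\alpha>0$ by $\frac\pi2\alpha^2=\int_a^b\sqrt q\,dx$. Then there is an increasing $C^3$ function $\zeta$ on the interval with $\zeta(a)=-\alpha$, $\zeta(b)=\alpha$, and*

$$\zeta'^2(\alpha^2-\zeta^2)=q,\qquad \zeta'\asymp1,\qquad|\zeta''|+|\zeta'''|\le C.$$

*The constants depend only on $\kappa$, and in particular not on $b-a$.*

*Proof.* **Construction.** Define $\zeta$ by

$$\int_\alpha^{\zeta(x)}|\alpha^2-t^2|^{1/2}dt=\int_b^x|q(t)|^{1/2}dt.\tag{3}$$

Then $\zeta(b)=\alpha$ and $\zeta(a)=-\alpha$. So (3) also holds with lower limits $-\alpha$ and $a$, and the two turning points play symmetric roles. Away from them, $\zeta$ is $C^3$ with $\zeta'>0$.

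Near $b$, write $q=(b-x)\tilde r$ with $\tilde r\in C^3$ positive. The right side of (3) equals

$$(x-b)|x-b|^{1/2}\int_0^1\sqrt{\tau\,\tilde r(b+\tau(x-b))}\,d\tau .$$

Its signed $2/3$ power is $x-b$ times a positive $C^3$ function, so it is a local $C^3$ diffeomorphism. The same holds for the left side as a function of $\zeta$. Thus $\zeta\in C^3$ and $F:=\zeta'>0$ everywhere. Differentiating (3) gives $F^2(\alpha^2-\zeta^2)=q$.

Now introduce two averages of $F$:

$$U=\frac{\zeta+\alpha}{x-a}=\int_0^1F(a+\tau(x-a))\,d\tau,\qquad V=\frac{\zeta-\alpha}{x-b}=\int_0^1F(b+\tau(x-b))\,d\tau.$$

The differential equation becomes

$$F^2\,U\,V=r.\tag{4}$$

**Size.** Let $\beta=b-a$. Since $r\asymp1$, we have $\alpha\asymp\beta$. For all real $d$,

$$\Big(\int_0^d|t(t+\beta)|^{1/2}dt\Big)^2\asymp|d|^3(|d|+\beta)$$

with absolute constants. To see this, scale to $\beta=1$. The ratio of the two sides is continuous and positive for $d\neq0$, with limits $4/9$ at $0$ and $1/4$ at $\pm\infty$.

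Apply this estimate to both sides of (3), with $d=x-b$ on the right and $\zeta-\alpha=Vd$ on the left. We get

$$V^3\,\frac{V|d|+\beta}{|d|+\beta}\asymp1.$$

The left side lies between $V^3$ and $V^4$, so $V\asymp1$. By symmetry $U\asymp1$. Then $F\asymp1$ by (4).

**Derivatives.** For $j=1,2$ let $m_j=\max|F^{(j)}|/F$, which is finite. Let

$$\theta=1-\frac{\min F}{2\max F}\le1-c.$$

Differentiation under the integral defining $U$ produces a factor $\tau^j\le\tau$. Therefore

$$|U^{(j)}|\le m_j\int_0^1\tau F(a+\tau(x-a))\,d\tau\le m_j\big(U-\tfrac12\min F\big)\le\theta m_jU.$$

The same bound holds for $V$. Differentiating the logarithm of (4) once and twice now gives

$$2m_1\le C+2\theta m_1,\qquad 2m_2\le C+4m_1^2+2\theta m_2 .$$

Hence $m_1\le C$, and then $m_2\le C$. ∎

## 4. One hump

**Lemma 6.** *For a hump $I$, we have $N_I(q_\mu)\approx\nu(\Phi_I(\mu))$, and $\Phi_I$ is Lipschitz near $K$.*

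*Proof.* The interval $I$ remains a hump if $K$ is slightly enlarged to a compact interval $K'$. Let $\mu\in K'$ with $\mu\le\max_{\bar I}A$. Let $a\le b$ be the first and last points of $I$ where $A=\mu$.

**Factorization.** No bad point of $\bar I$ has value at most $\mu$. Hence $A>\mu$ on $(a,b)$, since otherwise $A$ would have a local minimum there with value at most $\mu$. For the same reason, $A'(a)$ and $A'(b)$ are nonzero if $a<b$, and $A''(a)<0$ if $a=b$.

Thus $a,b$ are exactly the zeros of $q_\mu$ in $\bar I$, counted with multiplicity, and they depend continuously on $\mu$. So $q_\mu=(x-a)(b-x)r$ with $r>0$ on $\bar I$. The integral formula for a second divided difference gives

$$r(x)=-\iint_{s,t\ge0,\ s+t\le1}(A^2)''\big(x+s(a-x)+t(b-x)\big)\,ds\,dt .$$

Hence $r$ is bounded in $C^2$ and jointly continuous in $(x,\mu)$. By compactness, $r\ge c$ and $\operatorname{dist}([a,b],\partial I)\ge c$.

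**Counting.** Suppose $a<b$. Take $\zeta$ from Lemma 5, so that $\Phi_I(\mu)=\pi\alpha^2/2$. Put $J=\zeta(I)$ and $\rho=\zeta'^{-1/2}$.

The substitution $y=\rho\cdot(Y\circ\zeta)$ is a linear bijection from $C_c^1(J)$ to $C^1_c(I)$. By (2),

$$\mathcal E_{q_\mu}[y]=\int_J\Big(h^2Y'^2-\big(\alpha^2-\zeta^2+h^2\rho^3\rho''\big)Y^2\Big)d\zeta,$$

where $\rho''=d^2\rho/dx^2$. Lemma 5 gives $|\rho^3\rho''|\le C$. Therefore

$$N_J(\alpha^2-Ch^2-\zeta^2)\le N_I(q_\mu)\le N_{\mathbb R}(\alpha^2+Ch^2-\zeta^2).$$

The interval $(-\alpha,\alpha)$ is at distance at least $c$ from $\partial J$, and $\alpha^2-\zeta^2\le0$ outside it. So Lemma 3 applies with a vanishing exterior term, and gives

$$N_{\mathbb R}(\alpha^2-C'h^2-\zeta^2)\le N_J(\alpha^2-Ch^2-\zeta^2).$$

By (1) we conclude that

$$\nu(\Phi_I(\mu)-Ch^2)\le N_I(q_\mu)\le\nu(\Phi_I(\mu)+Ch^2).\tag{5}$$

**From actions to levels.** We have $\int_a^b((x-a)(b-x))^{-1/2}dx=\pi$ and $r\asymp1$. So wherever $\Phi_I>0$ in $K'$,

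$$-\Phi_I'(\mu)=\mu\int_a^bq_\mu^{-1/2}dx\asymp1.$$

Thus $\Phi_I$ is Lipschitz on $K'$. Since $\nu(0)=0$, the bounds (5) imply

$$\nu(\Phi_I(\mu+Ch^2))\le N_I(q_\mu)\le\nu(\Phi_I(\mu-Ch^2))$$

for $\mu<\max_{\bar I}A$ near $K$. For $\mu\ge\max_{\bar I}A$ the first two quantities vanish, so the inequalities still hold. ∎

## 5. Proof of Theorem 1

Let

$$W(\mu)=\sum_\ell\nu(\Phi_\ell(\mu))=\#\{k:w_k>\mu\}.$$

Shrink each $I_\ell$ slightly to a hump $I'_\ell$ with $A<\mu_-$ on $\overline{I_\ell}\setminus I'_\ell$. This does not change $\Phi_\ell$ near $K$. Put $\Omega=\mathbb R\setminus\bigcup\overline{I'_\ell}$. Combining Lemmas 3 and 4 with Lemma 6, applied to both $I_\ell$ and $I'_\ell$, gives

$$M(\mu)\approx W(\mu)+N_\Omega(q_\mu).\tag{6}$$

**(a)** Let $w=w_k\in K$. Then $W(w-h^2)>W(w)$, while $N_\Omega(q_\mu)$ is finite and nonincreasing in $\mu$. By (6),

$$M(w-h^2-Ch^2)>M(w+Ch^2).$$

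So there is an eigenvalue $i\mu$ with $|\mu-w|\le(C+1)h^2$.

**(b)** Now $\sup_\Omega A<\mu_-$. Hence $N_\Omega(q_\mu)=0$ near $K$, and $M\approx W$.

If $\mu_k\in K$, then $M(\mu_k)<k\le M(\mu_k-h^2)$. Therefore

$$W(\mu_k+Ch^2)<k\le W(\mu_k-h^2-Ch^2).$$

So $w_k$ exists and $|w_k-\mu_k|\le(C+1)h^2$. The case $w_k\in K$ is symmetric. The last assertion follows because each $\Phi_\ell$ is Lipschitz near $K$. ∎

The remaining two sections are not needed for Theorem 1.

## 6. Proof of Theorem 2

We construct a strictly increasing function that vanishes at both ends of the line. On the two monotone tails of $A$ we use the weight $1/A$, as Klaus and Shaw [KS] do for a single lobe.

Let $u$ be an eigenfunction with eigenvalue $\lambda=\xi+i\mu$. Then

$$hu_1'=-i\lambda u_1+Au_2,\qquad hu_2'=i\lambda u_2-Au_1.$$

Since $u\in H^1$, it is bounded and tends to $0$ at $\pm\infty$. Define real functions $S_j$ by

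$$S_0=|u_1|^2+|u_2|^2,\qquad S_1+iS_2=2\bar u_1u_2,\qquad S_3=|u_1|^2-|u_2|^2.$$

Then $S_0>0$, $|S_j|\le S_0$, and

$$\tfrac h2S_0'=\mu S_3,\qquad \tfrac h2S_1'=-\xi S_2-AS_3,\qquad \tfrac h2S_2'=\xi S_1,\qquad \tfrac h2S_3'=\mu S_0+AS_1 .$$

The first equation excludes $\mu=0$. Integrating the last gives $|\mu|\le\max A$. By the symmetry $(u_1,u_2,\lambda)\mapsto(u_2,-u_1,-\lambda)$, it remains to exclude the case $\mu>0$, $\xi\ne0$.

**A monotone function.** For real weights $p,\gamma,f$, put

$$G=p\,(S_3-AS_2/\xi)+\gamma S_1+fS_0.$$

Then

$$G'=\frac{2\mu}h(pS_0+fS_3)+f'S_0+\gamma'S_1-\Big(\frac{(pA)'}\xi+\frac{2\xi\gamma}h\Big)S_2+\Big(p'-\frac{2A\gamma}h\Big)S_3.\tag{7}$$

Let $x_-\le x_+$ be the first and last local extrema of $A$. Then $A'(x_\pm)=0$, and $A$ decreases outwards on both tails. Choose continuous weights with $f(x_-)=0$ as follows.

- On $[x_-,x_+]$, take $p=(A^2+\xi^2)^{-1/2}$, $\gamma=-\frac h2A'p^3$ and $f'=|\gamma'|$. The last two brackets in (7) vanish.
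- On each tail, take $pA$ constant, $\gamma=0$ and $f'=|p'|$. The last two brackets are $0$ and $p'$.

In both cases (7) gives

$$G'\ge\frac{2\mu}h\,(p-|f|)\,S_0.$$

On $[x_-,x_+]$ we have $p\asymp(1+|\xi|)^{-1}$ and $0\le f\le Ch(1+|\xi|)^{-3}$. So $|f|<p$ there for $h<h_0$, with $h_0$ independent of $\lambda$.

On the right tail, $f\ge0$ and $p-f$ is constant. On the left tail, $f\le0$ and $p+f$ is constant. Hence $|f|<p$ everywhere, and $G$ is strictly increasing.

**Its limits.** On the tails,

$$G=(p+f)|u_1|^2-(p-f)|u_2|^2-(pA/\xi)S_2.$$

On the right tail the last two terms have constant coefficients, so they tend to $0$. For the first term, the equation for $u_1$ gives

$$|u_1(x)|\le\frac1h\int_x^\infty e^{-\mu(t-x)/h}A(t)|u_2(t)|\,dt\le\frac{A(x)\|u_2\|_\infty}\mu.$$

Since $0<p+f<2p$ and $pA$ is constant, this term also tends to $0$. Thus $G(+\infty)=0$. Exchanging the roles of $u_1$ and $u_2$ gives $G(-\infty)=0$. This contradicts strict monotonicity. ∎

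## 7. Local minimum levels must be excluded

For Schrödinger operators, the quantization rule is known to change near a separatrix [B]. Here is a direct proof that both halves of the theorem fail at the corresponding levels for $D_h$.

**Proposition 7.** *For each statement below there is a smooth potential that satisfies it, meets all the assumptions of [HK], and has exactly one local minimum, of value $1$.*

*(i) For arbitrarily small $h$ there is an eigenvalue $i\mu$, with $\mu\neq1$ arbitrarily close to $1$, such that the action of every barrier at level $\mu$ is at distance at least $\pi h/7$ from $\pi h(\mathbb Z+\frac12)$.*

*(ii) For arbitrarily small $h$ there is a barrier at a level $w\in[0.8,1.1]$ with action in $\pi h(\mathbb Z+\frac12)$, such that no eigenvalue lies within $ch/\log(1/h)$ of $iw$.*

*Proof.* Let $A_0=(1+2x^2)e^{-x^2}$. Its critical points are the minimum $A_0(0)=1$ and two maxima at $\pm1/\sqrt2$, where $A_0^2=4/e>1.4$. We use $A_0$ and a perturbation of it. Both satisfy Hypothesis 4.3 by Theorem 2.

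Let $\Phi_1,\Phi_2$ be the integrals of $(A^2-\mu^2)_+^{1/2}$ over $x<0$ and $x>0$. For $1<\mu<\max A$ they are the actions of the two barriers. For $\mu<1$ there is one barrier, with action $\Phi_1+\Phi_2$.

**(i)** Take $A=A_0$. Write $E_k(\mu,h)$ for the min–max values in Lemma 4, which are continuous in $h$.

Given a small $h_1$, choose $k$ with $E_k(1,h_1)>0$. Test functions supported in $\{A>1\}$ show that $E_k(1,h)<0$ for $h$ small enough. Let $h_*$ be the largest zero of $E_k(1,\cdot)$ in $(0,h_1)$, so that $E_k(1,h)>0$ on $(h_*,h_1]$.

By (2), extended to $H^1(\mathbb R)$, the quadratic form of $H_1$ increases strictly with $h$ on each nonzero function. Testing on the span of the first $k$ eigenfunctions at $h_*$ gives $E_k(1,h)<0$ for $h<h_*$.

So the zero of $E_k(\cdot,h)$ tends to $1$ from above as $h\uparrow h_*$, and from below as $h\downarrow h_*$. The barrier actions divided by $\pi h$ tend to $t=\Phi_1(1)/(\pi h_*)$ in the first case, and to $2t$ in the second. For every real $t$, one of $t$ and $2t$ is at distance at least $1/6$ from $\mathbb Z+\frac12$. This proves (i).

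**(ii)** Choose a smooth $\psi$ equal to $1$ on $(-\infty,1.3]$ and to $0$ on $[1.4,\infty)$. Put

$$\omega(s)=-\frac2\pi\int_0^\infty\psi'(s+t)\,t^{-1/2}dt.$$

Keep $A=A_0$ for $x\le1/\sqrt2$, and move the right flank by setting

$$A\big(x+\varepsilon\,\omega(A_0(x)^2)\big)=A_0(x),\qquad x\ge1/\sqrt2.$$

For small $\varepsilon>0$ this defines a smooth potential satisfying the assumptions of [HK], with the same critical points. The layer-cake formula and Fubini's theorem give

$$\Phi_2(\mu)-\Phi_1(\mu)=\frac\varepsilon2\int_0^\infty\omega(\mu^2+s)\,s^{-1/2}ds=\varepsilon\psi(\mu^2).$$

This equals $\varepsilon$ for $\mu\le1.1$. Choose $\varepsilon$ with $\varepsilon/\Phi_1(1)$ irrational. By Kronecker's theorem there is a sequence $h\to0$ along which

$$\big(\Phi_1(1),\Phi_2(1)\big)/(\pi h)\to(0.6,\,0.7)\pmod{\mathbb Z^2}.$$

Call a level a *root* if some barrier at that level has action in $\pi h(\mathbb Z+\frac12)$. Put $W=\nu(\Phi_1+\Phi_2)$ for $\mu<1$, and $W=\nu(\Phi_1)+\nu(\Phi_2)$ for $\mu>1$.

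At the roots in $[0.8,1.1]$, the value of $\Phi_1/(\pi h)$ modulo $1$ is, up to $o(1)$, either $0.2$ or $0.7$ if $\mu<1$, and either $0.4$ or $0.5$ if $\mu>1$. Since $A^2-1\sim2x^2$ at $0$, we have $|\Phi_1'(\mu)|\le C\big|\log|\mu-1|\big|$ on this interval. So the roots are at least $ch/\log(1/h)$ apart.

As $\mu$ increases, $W$ drops by one at each of these roots. At $\mu=1$ it *rises* by one, because each of $0.6$, $0.7$ and $1.3$ rounds to $1$.

There are $O(1/h)$ roots. So we can choose $\mu'\in[0.8,0.9]$ and $\mu''\in[1.05,1.1]$ at distance at least $ch$ from all of them. By §5, $M\approx W$ on each of these two intervals, and therefore $M=W$ at $\mu'$ and at $\mu''$.

It follows that the number of roots in $(\mu',\mu'')$ exceeds the number of eigenvalues in $i(\mu',\mu'']$ by one. After decreasing $c$, the intervals of radius $ch/\log(1/h)$ about these roots are disjoint and lie in $(\mu',\mu'')$. One of them contains no $\mu_k$. Since all eigenvalues are imaginary, this proves (ii). ∎

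## References

[B] P. M. Bleher, *Semiclassical quantization rules near separatrices*, Comm. Math. Phys. 165 (1994), 621–640.

[DMY] J. Dong, P. D. Miller, G. Young, *Rigorous methods for Bohr–Sommerfeld quantization rules*, EMS Surv. Math. Sci. (2026), doi:10.4171/EMSS/114; arXiv:2505.05342.

[FHK] S. Fujiié, N. Hatzizisis, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator*, arXiv:2603.09204.

[FK] S. Fujiié, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator with analytic potential*, J. Math. Phys. 61 (2020); arXiv:1904.05697.

[HK] N. Hatzizisis, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator with a multi-humped decaying potential*, arXiv:2106.07253; Asymptot. Anal. 137 (2024), 177–243. Statements and numbering here refer to the arXiv version.

[HW] K. Hirota, J. Wittsten, *Complex eigenvalue splitting for the Dirac operator*, arXiv:1909.08739.

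[KS] M. Klaus, J. K. Shaw, *Purely imaginary eigenvalues of Zakharov–Shabat systems*, Phys. Rev. E 65 (2002), 036607.

[M] P. D. Miller, *Some remarks on a WKB method for the nonselfadjoint Zakharov–Shabat eigenvalue problem with analytic potentials and fast phase*, Physica D 152–153 (2001), 145–162.

[MG] S. C. Miller, R. H. Good, *A WKB-type approximation to the Schrödinger equation*, Phys. Rev. 91 (1953), 174–179.

[O] F. W. J. Olver, *Second-order linear differential equations with two turning points*, Philos. Trans. Roy. Soc. London A 278 (1975), 137–174.

[S] B. Simon, *Semiclassical analysis of low lying eigenvalues, I*, Ann. Inst. H. Poincaré A 38 (1983), 295–308.

[Y] D. R. Yafaev, *Passage through a potential barrier and multiple wells*, St. Petersburg Math. J. 29 (2018), 399–422.
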